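# Sparse recovery with one hidden layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ReLU network with one hidden layer cannot recover sparse vectors from compressed linear measurements, even if the vectors have a single nonzero entry. We prove that this obstruction disappears for nonnegative vectors. Whenever a matrix is injective on $k$-sparse vectors, one hidden layer recovers all nonnegative $k$-sparse vectors exactly. In particular $2k$ measurements suffice, which is optimal among all decoders. We also show that polynomial width is achievable with a compressive matrix precisely when $k=O(\log n)$. The existence theorem follows from an extension theorem for piecewise linear functions on simplicial fans, proved by taking logarithms in a group algebra.

## 1. Introduction

Compressed sensing goes back to Candès, Romberg and Tao [4] and to Donoho [6]. Its object is to reconstruct $x\in\mathbb R^n$ from $Ax\in\mathbb R^m$, where $m<n$ and $x$ is *$k$-sparse*, meaning that at most $k$ entries are nonzero. Donoho and Tanner [7] treated nonnegative vectors by linear programming. Neural networks have served as decoders at least since Gregor and LeCun [9]. Nonnegative sparse vectors are also a standard model for features stored in superposition inside a network [8].

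We write $t^+=\max(t,0)$, and apply this operation to vectors entrywise. Throughout, $1\le k\le n$.

**Definition 1.1.** A *shallow network of width $s$* is a map
$$F(y)=c_0+Cy+\sum_{j=1}^s c_j\big(\langle u_j,y\rangle+b_j\big)^+,$$
where $C$ is a matrix and the $c_j$ are vectors. It is *plain* if $c_0$, $C$ and all $b_j$ vanish.

**Definition 1.2.** Let $A$ be a real $m\times n$ matrix. A *$k$-decoder* for $A$ is a map $F:\mathbb R^m\to\mathbb R^n$ with $F(Ax)=x$ for every nonnegative $k$-sparse $x$.

How much depth does exact recovery need? Bamberger, Heckel and Krahmer [1] proved that for signed vectors one hidden layer fails at every width, already for $k=1$, while two hidden layers achieve approximate recovery. O'Neill, Gumran and Klindt [12] proved a negative result for the encoder of a sparse autoencoder, which is a linear map followed by a ReLU, with no output layer.

On the positive side, Brunck, Hertrich, Rueß, Stade and Yehudayoff [3] recently showed that two hidden layers compute every continuous piecewise linear function (see also [14, 16]). Hence two hidden layers recover sparse vectors exactly whenever recovery is possible at all.

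These results leave undecided whether the depth needed for nonnegative vectors is one or two. We show that it is one.

### Main results

**Theorem 1.3.** *For a real $m\times n$ matrix $A$, the following are equivalent:*

(a) *any $2k$ or fewer columns of $A$ are linearly independent, that is, $A$ is injective on $k$-sparse vectors;*

(b) *for each closed orthant of $\mathbb R^n$ there is a plain shallow network $F$ with $F(Ax)=x$ for all $k$-sparse $x$ in that orthant.*

**Corollary 1.4.** *Let $n\ge 2k+1$. Almost every $2k\times n$ matrix has a plain shallow $k$-decoder. A matrix with fewer rows has no $k$-decoder of any kind.*

Theorem 1.3 comes from a statement about arbitrary families of supports. Let $\Delta$ be a simplicial complex on $\{1,\dots,n\}$, with $\emptyset\in\Delta$. Call $A$ *$\Delta$-independent* if the columns indexed by $\pi\cup\rho$ are linearly independent for all $\pi,\rho\in\Delta$.

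**Theorem 1.5.** *If $A$ is $\Delta$-independent, then some plain shallow network $F$ satisfies $F(Ax)=x$ for all $x\ge0$ with $\operatorname{supp}x\in\Delta$.*

Corollary 4.1 restates this in terms of functions on a $d$-dimensional complex in $\mathbb R^{2d+1}$. Theorem 1.5 also contains, as a special case, the theorem of [3] that two hidden layers compute the maximum (Example 4.2).

For the width we prove the following bounds.

**Theorem 1.6.**

(a) *If $\operatorname{rank}A<n$, then every shallow $k$-decoder for $A$ has width at least $2^k-1$.*

(b) *If $k\le m<n$ and any $m$ columns of $A$ are independent, then every shallow $k$-decoder for $A$ has width at least*
$$\binom n{k-1}\Big/\binom{m-1}{k-1}\ \ge\ (n/m)^{k-1}.$$

(c) *Let $t\ge2$ be an integer and $\kappa=k(t-1)$. There is a $0/1$ matrix with $n$ columns and at most $4\kappa\max(2\kappa,n^{1/t})$ rows which has an explicit plain shallow $k$-decoder of width at most $9^\kappa n$.*

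Thus, for $k=O(\log n)$, polynomial width is possible with $O(\sqrt n\log n)$ measurements. If $k/\log n$ is unbounded, it is impossible with fewer than $n$ measurements. We do not determine the optimal width for $m=2k$: the proof of Theorem 1.5 gives no bound comparable to (b).

The following notation is used in Sections 2–4 and Appendix A.

| Symbol | Meaning |
|---|---|
| $W\subseteq\mathbb R^n$ | the row space of $A$ |
| $V_\pi$ | the vectors that vanish on the coordinates in $\pi$ |
| $B$, $R$ | the real group algebras of $\mathbb R^n$ and of $W$ |
| $B_+$ | the span in $B$ of the nonnegative vectors |
| $K_\pi$ | the ideal of $B$ generated by all $[v]-1$ with $v\in V_\pi$ |

## 2. Neurons and their group algebra

In Sections 2 and 3 and in Appendix A, the matrix $A$ is $\Delta$-independent. Equivalently, the coordinate projection $W\to\mathbb R^{\pi\cup\rho}$ is onto for all $\pi,\rho\in\Delta$.

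The algebra $B$ has basis $[v]$, $v\in\mathbb R^n$, with $[v][v']=[v+v']$. We regard $[v]$ as the neuron $x\mapsto\langle v,x\rangle^+$. The neurons that can be computed from $Ax$ are then those with $v\in W$, and they span the subalgebra $R$. For a subgroup $H\subseteq\mathbb R^n$, let $I(H)$ be the ideal of $\mathbb R[H]$ generated by all $[h]-1$ with $h\in H$.

Define linear maps on $B$ by
$$\operatorname{ev}_x[v]=\langle v,x\rangle^+,\qquad \operatorname{mom}[v]=v,\qquad \iota[v]=[-v].$$
The map $\iota$ is an algebra automorphism which preserves $R$ and every $K_\pi$.

**Lemma 2.1.**

(a) *If $\operatorname{supp}x\subseteq\pi$, then $\operatorname{ev}_x$ vanishes on $K_\pi$.*

(b) *The map $\operatorname{mom}$ vanishes on $K_\emptyset^2$ and sends $R$ into $W$.*

(c) *If $\xi\in B_+$ and $x\ge0$, then $\operatorname{ev}_x(\xi+\iota\xi)=\langle\operatorname{mom}\xi,x\rangle$.*

*Proof.* The ideal $K_\pi$ is spanned by the elements $[a+v]-[a]$ with $v\in V_\pi$, which gives (a). The ideal $K_\emptyset^2$ is spanned by the elements $[a+u+v]-[a+u]-[a+v]+[a]$, which gives (b). For (c), note that $\langle v,x\rangle\ge0$ when $v,x\ge0$. ∎

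In view of (c), we look for $\xi\in B_+$ with prescribed moment such that $\xi+\iota\xi$ agrees with one element of $R$ modulo every $K_\pi$. A logarithm changes sign under $\iota$, so we will make $\xi$ behave like a logarithm modulo $R$. For $N\ge1$ put
$$\log_N(v)=\sum_{p=1}^{N-1}\frac{(-1)^{p-1}}p\big([v]-1\big)^p .$$

**Lemma 2.2.** *Let $v,v'\in V_\pi$ and $M\ge N$. Modulo $K_\pi^N$ we have*
$$\log_M(v)\equiv\log_N(v),\qquad \log_N(v+v')\equiv\log_N(v)+\log_N(v'),\qquad \iota\log_N(v)\equiv-\log_N(v).$$

*Proof.* The elements $X=[v]-1$ and $Y=[v']-1$ lie in $K_\pi$. This gives the first congruence. The second is the power series identity $\log\big((1+X)(1+Y)\big)=\log(1+X)+\log(1+Y)$, truncated in total degree $N$. The third is the case $v'=-v$. ∎

We next describe the quotient $\overline B=B/K_\pi^N$ for fixed $\pi\in\Delta$ and $N\ge1$. For $i\in\pi$, choose $h_i\in W$ which agrees with the unit vector $e_i$ on the coordinates in $\pi$. Put
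$$H=\bigoplus_{i\in\pi}\mathbb Rh_i,\qquad J_i=I(\mathbb Rh_i),\qquad I_i=I(\mathbb Re_i),\qquad D=\mathbb R[V_\pi]/I(V_\pi)^N .$$
Let $E\subseteq D$ be the image of $\mathbb R[W\cap V_\pi]$. We view $\mathbb R^\pi$ as a coordinate subspace of $\mathbb R^n$.

**Lemma 2.3.**

(a) *There are two decompositions*
$$\overline B=\mathbb R[\mathbb R^\pi]\otimes D=\mathbb R[H]\otimes D .$$
*They define the same grading $\overline B=\bigoplus_{u\in\mathbb R^\pi}\overline B_u$, where $\overline B_u=[u]D=[\sum_i u_ih_i]D$.*

(b) *The image of $R$ in $\overline B$ is $\mathbb R[H]\otimes E$.*

(c) *The natural map $B_+\cap\mathbb R[V_\pi]\to D$ is onto.*

(d) *For $i\in\pi$ and $p\ge1$,*
$$K_{\pi\setminus i}^{N+p}\subseteq K_\pi^N+J_i^pB,\qquad J_i^{2N}B\subseteq K_\pi^N+I_i^NB .$$

*Proof.* We have $\mathbb R^n=\mathbb R^\pi\oplus V_\pi=H\oplus V_\pi$ and $h_i-e_i\in V_\pi$. This proves (a). Part (b) follows from $W=H\oplus(W\cap V_\pi)$.

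The image of the map in (c) is a subalgebra. For $v\in V_\pi$, the class of $[v]-1$ in $D$ is nilpotent, so $[-v]$ is a polynomial in $[v]$ there. Every element of $V_\pi$ is a difference of two nonnegative elements of $V_\pi$, and (c) follows.

Finally, $V_{\pi\setminus i}=V_\pi\oplus\mathbb Rh_i=V_\pi\oplus\mathbb Re_i$. Therefore
$$K_{\pi\setminus i}=K_\pi+J_iB=K_\pi+I_iB .$$
Part (d) now follows from the inclusion $(\mathfrak a+\mathfrak b)^{N+p}\subseteq\mathfrak a^N+\mathfrak b^p$, valid for any two ideals. ∎

The next proposition says that membership in $R$ can be tested one face at a time, if it is tested to sufficiently high order.

**Proposition 2.4.** *There is an integer $M\ge2$, depending only on $\Delta$, such that*
$$\bigcap_{\pi\in\Delta}\big(R+K_\pi^M\big)\ \subseteq\ R+\bigcap_{\pi\in\Delta}K_\pi .$$

We postpone the proof to Appendix A.

**Remark 2.5.** The quotient $B/\bigcap_\pi K_\pi$ is a ring of piecewise exponential functions. Such functions are familiar from the theory of valuations on polytopes (see [2]). The idea that a logarithm can become algebraic modulo a subring is found in the work of Roberts and Singh on subintegral extensions [13]. No results from these papers are needed below.

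## 3. Positive logarithms

Fix $g\in\mathbb R^n$. For each $\pi\in\Delta$ choose $f_\pi\in W$ with $g-f_\pi\in V_\pi$, taking $f_\emptyset=0$.

**Proposition 3.1.** *For every $N\ge1$ there is an element $\xi\in B_+$ such that*
$$\xi-\log_N(g-f_\pi)\in R+K_\pi^N\qquad\text{for all }\pi\in\Delta. \tag{1}$$

*Proof.* We show by induction on $\ell$ that, for every $N$, condition (1) can be met for all faces with $|\pi|\le\ell$. For $\ell=0$ this is Lemma 2.3(c) with $\pi=\emptyset$.

Let $\ell\ge1$. By induction, choose $\xi\in B_+$ satisfying (1), with $3N$ in place of $N$, for all faces of size less than $\ell$. By Lemma 2.2 it also satisfies (1) itself for those faces.

For each $\pi\in\Delta$ of size $\ell$ we will construct $\eta_\pi\in B_+$ such that
$$\xi+\eta_\pi-\log_N(g-f_\pi)\in R+K_\pi^N,\qquad \eta_\pi\in I_i^NB\ \text{ for all }i\in\pi. \tag{2}$$
This suffices. Indeed, if $\pi'\ne\pi$ and $|\pi'|\le\ell$, then some $i\in\pi$ lies outside $\pi'$. Hence $I_i\subseteq K_{\pi'}$ and $\eta_\pi\in K_{\pi'}^N$. So $\xi+\sum_{|\pi|=\ell}\eta_\pi$ satisfies (1) for all faces of size at most $\ell$.

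Fix $\pi$ and use the notation of Lemma 2.3. Choose a linear projection $\theta:D\to D$ with kernel $E$, and let $P=1\otimes\theta$ on $\overline B=\mathbb R[H]\otimes D$. Then $P$ is an $\mathbb R[H]$-linear projection. It preserves each $\overline B_u$, and its kernel is the image of $R$. Define
$$\overline\eta=P\big(\log_N(g-f_\pi)-\xi\big)\in\overline B .$$
The logarithm lies in $\overline B_0$, and $\xi\in B_+$. Therefore
$$\overline\eta\in\bigoplus_{u\ge0}\overline B_u. \tag{3}$$

Let $i\in\pi$ and $\rho=\pi\setminus i$. Both $g-f_\pi$ and $g-f_\rho$ lie in $V_\rho$, so $f_\rho-f_\pi\in W\cap V_\rho$. Lemma 2.2 gives
$$\log_{3N}(g-f_\pi)\equiv\log_{3N}(g-f_\rho)+\log_{3N}(f_\rho-f_\pi)\pmod{K_\rho^{3N}},$$
and the last term belongs to $R$. By the choice of $\xi$ and Lemma 2.3(d),
$$\log_{3N}(g-f_\pi)-\xi\ \in\ R+K_\rho^{3N}\ \subseteq\ R+K_\pi^N+J_i^{2N}B .$$
In $\overline B$ we may replace $\log_{3N}(g-f_\pi)$ by $\log_N(g-f_\pi)$. Applying $P$, and then Lemma 2.3(d) again, we obtain
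$$\overline\eta\in J_i^{2N}\overline B\subseteq I_i^N\overline B. \tag{4}$$

It remains to lift $\overline\eta$, and for this we use the other decomposition of $\overline B$. By Lemma 2.3(c) there is a linear section $\lambda:D\to B_+\cap\mathbb R[V_\pi]$. The map
$$1\otimes\lambda:\ \mathbb R[\mathbb R^\pi]\otimes D\longrightarrow\mathbb R[\mathbb R^\pi]\otimes\mathbb R[V_\pi]=B$$
is an $\mathbb R[\mathbb R^\pi]$-linear section of $B\to\overline B$. Put $\eta_\pi=(1\otimes\lambda)\overline\eta$. Then $\eta_\pi\in B_+$ by (3), and $\eta_\pi\in I_i^NB$ by (4). The class of $\xi+\eta_\pi-\log_N(g-f_\pi)$ is killed by $P$, so it lies in the image of $R$. This proves (2). ∎

## 4. Depth: the existence of shallow decoders

**Proof of Theorem 1.5.** Fix $g\in\mathbb R^n$. Take $M$ from Proposition 2.4, and take $\xi$ from Proposition 3.1 with $N=M$. Adding (1) to its image under $\iota$, and using Lemma 2.2, we get
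$$\xi+\iota\xi\in R+K_\pi^M\qquad\text{for all }\pi\in\Delta .$$
By Proposition 2.4, there is a finite sum $r=\sum_j\gamma_j[w_j]\in R$ with $\xi+\iota\xi-r\in K_\pi$ for all $\pi\in\Delta$.

Condition (1) for $\pi=\emptyset$, together with Lemma 2.1(b), shows that $\operatorname{mom}\xi=g+w$ for some $w\in W$. Now let $x\ge0$ have support in $\Delta$. By Lemma 2.1(a) and (c),
$$\operatorname{ev}_x(r)=\operatorname{ev}_x(\xi+\iota\xi)=\langle g+w,x\rangle .$$
Hence
$$\langle g,x\rangle=\sum_j\gamma_j\langle w_j,x\rangle^+-\langle w,x\rangle^++\langle-w,x\rangle^+ .$$
Every vector of $W$ has the form $A^{\mathsf T}u$, and $\langle A^{\mathsf T}u,x\rangle=\langle u,Ax\rangle$. So the right-hand side is a plain shallow network evaluated at $Ax$. Taking $g=e_1,\dots,e_n$ gives the coordinates of $F$. ∎

**Proof of Theorem 1.3.** Assume (a). This condition is unaffected by changing the signs of columns, so it is enough to treat the nonnegative orthant. Apply Theorem 1.5 to the complex of all sets of size at most $k$.

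If (a) fails, some nonzero $z\in\ker A$ has at most $2k$ nonzero entries. Write $z=x-x'$, where $x$ and $x'$ are $k$-sparse with disjoint supports. These two distinct vectors lie in a common closed orthant, and $Ax=Ax'$. So (b) fails. ∎

**Proof of Corollary 1.4.** Almost every $2k\times n$ matrix satisfies Theorem 1.3(a).

Suppose that a matrix $A$ with fewer rows has a $k$-decoder. After adding zero rows, we may assume $m=2k-1$. Then $x\mapsto Ax/\|Ax\|$ embeds the $(k-1)$-skeleton of the standard simplex on $n$ vertices in $S^{2k-2}$. For $k=1$ this is impossible, because $n\ge3$. For $k\ge2$ the image has dimension $k-1<2k-2$, so it misses a point, and the skeleton embeds in $\mathbb R^{2k-2}$. This contradicts the van Kampen–Flores theorem [11, Section 5.1], which states that the $d$-skeleton of a simplex on $2d+3$ vertices does not embed in $\mathbb R^{2d}$. ∎

**Corollary 4.1.** *Let $X\subseteq\mathbb R^{2d+1}$ be a finite geometric simplicial complex of dimension $d$, in which any $2d+2$ or fewer vertices are affinely independent. Then every function on $X$ which is affine on each simplex is the restriction of a shallow network.*

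*Proof.* Let $a_1,\dots,a_n$ be the vertices, and apply Theorem 1.5 to the matrix with columns $(1,a_i)$. The shallow network $y\mapsto F(1,y)$ returns the barycentric coordinates of each $y\in X$. The given function is a linear combination of these coordinates. ∎

**Example 4.2.** We recover the result of [3] on the maximum. Let $\Delta$ be the complex of chains of nonempty proper subsets of $\{1,\dots,d\}$. Let $A$ have rows indexed by ordered pairs $(a,b)$ and columns indexed by subsets $S$. The entry is $1$ if $a\in S$ and $b\notin S$, and $0$ otherwise.

Suppose that a real vector $\alpha$ has as its support a chain $S_1\subset\dots\subset S_p$. This chain cuts $\{1,\dots,d\}$ into $p+1$ ordered blocks. The entry $(A\alpha)_{ab}$ vanishes unless the block of $a$ precedes that of $b$. It equals $\alpha_{S_j}\ne0$ if these are the blocks $j$ and $j+1$. So the transitive closure of the relation $(A\alpha)_{ab}\ne0$ determines the chain, and then $A\alpha$ determines $\alpha$. A linear dependency supported on the union of two chains would give two different such vectors with the same image. Hence $A$ is $\Delta$-independent.

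Every $y\in\mathbb R^d$ can be written as $(\min y)\mathbf 1+\sum_Sx_S\mathbf 1_S$, where $x\ge0$ is supported on a chain. Then
$$(Ax)_{ab}=(y_a-y_b)^+,\qquad \max y=y_1+\sum_{S\not\ni1}x_S .$$
By Theorem 1.5, one further hidden layer after the neurons $(y_a-y_b)^+$ computes $\max y-y_1$.

## 5. Width: lower bounds

We start with a lemma known from zero testing of sparse polynomials (compare [5]).

**Lemma 5.1.** *Let $k\ge0$. If a nonzero multilinear polynomial $Q(y_1,\dots,y_n)$ vanishes at every point of $\{0,1\}^n$ with fewer than $k$ zero entries, then it has at least $2^k$ monomials.*

*Proof.* We use induction on $n$. The statement is trivial for $k=0$, and vacuous for $n=0$, $k\ge1$. Write $Q=Q_0+y_nQ_1$. If one of $Q_0,Q_1$ is zero, set $y_n=1$ and apply induction to the other.

Otherwise, setting $y_n=0$ and $y_n=1$ shows that $Q_0$ and $Q_0+Q_1$ vanish at all points with fewer than $k-1$ zeros. So does $Q_1$. By induction, each of $Q_0$ and $Q_1$ has at least $2^{k-1}$ monomials. ∎

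**Lemma 5.2.** *Suppose that $\operatorname{rank}A<n$ and that $A$ has a shallow $k$-decoder of width $s$. Then there are at most $s$ nonzero vectors $w_j$ in the row space $W$ of $A$, and real numbers $\beta_j$, such that*
$$\sum_{j:\ \tau\,\cap\,\operatorname{supp}w_j=\emptyset}\beta_j=1\qquad\text{for every }\tau\subseteq\{1,\dots,n\}\text{ with }|\tau|<k. \tag{5}$$

*Proof.* Choose a unit vector $z\in\ker A=W^\perp$. For nonnegative $k$-sparse $x$, take the right derivative of $\langle z,F(\varepsilon Ax)\rangle=\varepsilon\langle z,x\rangle$ at $\varepsilon=0$. The neurons with nonzero bias contribute a linear function of $Ax$. We obtain
$$\langle z,x\rangle=\langle w_0,x\rangle+\sum_{j\ge1}\gamma_j\langle w_j,x\rangle^+, \tag{6}$$
where $w_0\in W$ and the sum involves at most $s$ nonzero vectors $w_j\in W$.

Given $\tau$, choose $x_0\ge0$ with support $\tau$ such that $\langle w_j,x_0\rangle\ne0$ whenever $\operatorname{supp}w_j$ meets $\tau$. For every index $b$ and every $\varepsilon\ge0$, the vector $x_0+\varepsilon e_b$ is nonnegative and $k$-sparse. Differentiating (6) at $x_0$ in each of the directions $e_b$ gives the vector identity
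$$z=w_0+\sum_{j:\ \langle w_j,x_0\rangle>0}\gamma_jw_j+\sum_{j:\ \tau\,\cap\,\operatorname{supp}w_j=\emptyset}\gamma_jw_j^+ .$$
The inner product with $z$ yields (5), with $\beta_j=\gamma_j\langle w_j^+,z\rangle$. ∎

**Proof of Theorem 1.6(a).** The polynomial
$$Q(y)=1-\sum_j\beta_j\prod_{b\in\operatorname{supp}w_j}y_b$$
has constant term $1$ and at most $s+1$ monomials. By (5) it satisfies the hypothesis of Lemma 5.1. Hence $s+1\ge2^k$. ∎

**Proof of Theorem 1.6(b).** By (5), each set of $k-1$ coordinates lies in the zero set of some $w_j$. Since any $m$ columns of $A$ are independent, a nonzero vector of $W$ has at most $m-1$ zero entries. Therefore $s\binom{m-1}{k-1}\ge\binom n{k-1}$. ∎

## 6. Width: an explicit decoder

Let $\kappa\ge1$ and $v\in\mathbb R^{2\kappa}$. Write $\overline v$ for the mean of the entries of $v$, and $v_S=\sum_{r\in S}v_r$. For $0\le j\le\kappa$, let $G_j(v)$ be the average of $(v_S-v_{S'})^+$ over all ordered pairs of disjoint $j$-element subsets $S,S'$ of $\{1,\dots,2\kappa\}$.

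The following formula is a terminating analogue of the sums $\sum_j\frac1j\mathbb E[Z_j^+]$ in Spitzer's fluctuation theory for a random walk $(Z_j)$ [15].

**Lemma 6.1.** *If at least $\kappa$ entries of $v\in\mathbb R^{2\kappa}$ are equal to $\min v$, then*
$$\min v=\overline v-\sum_{j=1}^\kappa\frac{(-1)^{j-1}}j\binom\kappa jG_j(v). \tag{7}$$

*Proof.* Adding a constant to all entries does not change any $G_j$. So we may assume that $v\ge0$ is supported in a set $O$ of size $\kappa$.

Let $U,U'\subseteq O$ be disjoint, of sizes $a$ and $b$. For a uniformly random pair $(S,S')$ as above,
$$\Pr\big[S\cap O=U,\ S'\cap O=U'\big]=\frac{(j)_a\,(j)_b\,(2\kappa-2j)_{\kappa-a-b}}{(2\kappa)_\kappa},$$
where $(x)_a=x(x-1)\cdots(x-a+1)$. This is a polynomial in $j$ of degree $\kappa$, and it is divisible by $j^2$ when $a,b\ge1$.

The average of $v_S$ is $j\overline v$. Hence $j\overline v-G_j(v)$ is the average of $\min(v_S,v_{S'})$, to which only the pairs with $a,b\ge1$ contribute. It follows that
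$$\overline v-\frac{G_j(v)}j=\varphi(j)\qquad(1\le j\le\kappa)$$
for a polynomial $\varphi$ of degree less than $\kappa$ with $\varphi(0)=0$. The $\kappa$-th finite difference of $\varphi$ vanishes, so $\sum_{j=1}^\kappa(-1)^{j-1}\binom\kappa j\varphi(j)=0$. Since $\sum_{j=1}^\kappa(-1)^{j-1}\binom\kappa j=1$, this is (7). ∎

**Proof of Theorem 1.6(c).** We use the matrices of Kautz and Singleton [10]. Let $L=\max(2\kappa,n^{1/t})$. By Bertrand's postulate there is a prime $p$ with $L\le p\le2L$. Choose distinct polynomials $\phi_1,\dots,\phi_n$ over $\mathbb F_p$ of degree less than $t$, and a set $\Omega\subseteq\mathbb F_p$ of size $2\kappa$.

The rows of $A$ are indexed by $\Omega\times\mathbb F_p$. The entry in row $(r,c)$ and column $i$ is $1$ if $\phi_i(r)=c$, and $0$ otherwise. There are $2\kappa p\le4\kappa L$ rows.

Let $x$ be nonnegative and $k$-sparse, and fix $i$. For $r\in\Omega$ consider the measurement
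$$v_r=(Ax)_{(r,\phi_i(r))}=x_i+\sum_{i'\ne i:\ \phi_{i'}(r)=\phi_i(r)}x_{i'}\ \ge\ x_i .$$
Two of our polynomials agree in at most $t-1$ points. So the inequality is strict for at most $k(t-1)=\kappa$ values of $r$. Thus Lemma 6.1 applies, and (7) computes $x_i$.

Formula (7) uses at most $3^{2\kappa}-1$ neurons $(v_S-v_{S'})^+$. One more neuron computes $\overline v=\overline v^{\,+}$. Doing this for every $i$ gives a plain network of width at most $9^\kappa n$. ∎

**Example 6.2.** For $\kappa=2$, formula (7) reads $\min v=\overline v-2G_1+\frac12G_2$. If $v=(a,b,0,0)$ with $a\ge b\ge0$, then
$$G_1=\frac{3a+b}{12},\qquad G_2=\frac{3a-b}6,\qquad 2G_1-\frac12G_2=\frac{a+b}4=\overline v .$$
Each of $G_1$ and $G_2$ bends along the line $a=b$, and the two bends cancel.

## Appendix A. Gluing over the faces

This is the only step in the proof of Theorem 1.5 that uses independence on the union of two faces.

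**Lemma A.1.** *For all $\ell\ge0$ and $N\ge1$ there is an integer $M(\ell,N)$, depending otherwise only on $\Delta$, with the following property. Suppose that $\zeta\in R+K_\pi^{M(\ell,N)}$ for all $\pi\in\Delta$ with $|\pi|\le\ell$. Then there is $r\in R$ with $\zeta-r\in K_\pi^N$ for all these $\pi$.*

*Proof.* Take $M(0,N)=N$. For $\ell\ge1$, let $q$ be the number of faces of $\Delta$, and put
$$N'=(2q+1)N,\qquad M(\ell,N)=\max\big(N',M(\ell-1,N')\big).$$
By induction, after subtracting an element of $R$ from $\zeta$, we may assume that $\zeta\in K_\rho^{N'}$ for all faces with $|\rho|<\ell$.

Fix a face $\pi$ of size $\ell$, and let $\pi'$ range over the other faces of size at most $\ell$. We will find $r_\pi\in R$ with
$$\zeta-r_\pi\in K_\pi^N,\qquad r_\pi\in K_{\pi'}^N\ \text{ for all }\pi'. \tag{8}$$
Then $r=\sum_{|\pi|=\ell}r_\pi$ has the required property.

By hypothesis there is $a\in R$ with $\zeta-a\in K_\pi^{N'}$. For $i\in\pi$ we have $K_\pi\subseteq K_{\pi\setminus i}$. So Lemma 2.3(d) gives
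$$a\in K_{\pi\setminus i}^{N'}\subseteq K_\pi^N+J_i^{2qN}B .$$
Consider the class of $a$ in
$$\overline B=B/K_\pi^N=\Big(\bigotimes_{i\in\pi}\mathbb R[\mathbb Rh_i]\Big)\otimes D .$$
It lies in $\mathbb R[H]\otimes E$, and in $J_i^{2qN}\overline B$ for every $i\in\pi$. These conditions restrict different tensor factors, so the class lies in $\big(\bigotimes_iJ_i^{2qN}\big)\otimes E$. Consequently, $\zeta$ is congruent modulo $K_\pi^N$ to an element of the ideal
$$\mathfrak j=\prod_{i\in\pi}(J_iR)^{2qN}\subseteq R .$$

Write $\mathfrak k_\rho=R\cap K_\rho$. For each $\pi'$ choose $i\in\pi\setminus\pi'$, and let $h\in\mathbb Rh_i$. The vector $h$ vanishes on $\pi\cap\pi'$. By $\Delta$-independence there is therefore a vector $w\in W$ which agrees with $h$ on $\pi$ and vanishes on $\pi'$. Then
$$[h]-1=[w]\big([h-w]-1\big)+\big([w]-1\big)\in\mathfrak k_\pi+\mathfrak k_{\pi'} .$$
Thus $J_iR\subseteq\mathfrak k_\pi+\mathfrak k_{\pi'}$. There are fewer than $q$ faces $\pi'$, so
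$$\mathfrak j\ \subseteq\ \prod_{\pi'}(\mathfrak k_\pi+\mathfrak k_{\pi'})^{2N}\ \subseteq\ \prod_{\pi'}\big(\mathfrak k_\pi^N+\mathfrak k_{\pi'}^N\big)\ \subseteq\ \mathfrak k_\pi^N+\prod_{\pi'}\mathfrak k_{\pi'}^N .$$
Hence $\zeta$ is congruent modulo $K_\pi^N$ to an element $r_\pi$ of $\prod_{\pi'}\mathfrak k_{\pi'}^N$. This element satisfies (8). ∎

**Proof of Proposition 2.4.** Take $M=\max\big(2,M(n,1)\big)$. ∎

## References

1. S. Bamberger, R. Heckel, F. Krahmer, *Approximating positive homogeneous functions with scale invariant neural networks*, arXiv:2308.02836.
2. M. Brion, *The structure of the polytope algebra*, Tôhoku Math. J. 49 (1997).
3. F. Brunck, C. Hertrich, K. Rueß, J. Stade, A. Yehudayoff, *Two ReLU layers is all you need*, arXiv:2610.28587.
4. E. Candès, J. Romberg, T. Tao, *Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information*, IEEE Trans. Inform. Theory 52 (2006).
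5. M. Clausen, A. Dress, J. Grabmeier, M. Karpinski, *On zero-testing and interpolation of $k$-sparse multivariate polynomials over finite fields*, Theoret. Comput. Sci. 84 (1991).
6. D. Donoho, *Compressed sensing*, IEEE Trans. Inform. Theory 52 (2006).
7. D. Donoho, J. Tanner, *Sparse nonnegative solution of underdetermined linear equations by linear programming*, Proc. Natl. Acad. Sci. USA 102 (2005).
8. N. Elhage et al., *Toy models of superposition*, arXiv:2209.10652.
9. K. Gregor, Y. LeCun, *Learning fast approximations of sparse coding*, ICML 2010.
10. W. Kautz, R. Singleton, *Nonrandom binary superimposed codes*, IEEE Trans. Inform. Theory 10 (1964).
11. J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.
12. C. O'Neill, A. Gumran, D. Klindt, *Compute optimal inference and provable amortisation gap in sparse autoencoders*, arXiv:2411.13117.
13. L. Roberts, B. Singh, *Subintegrality, invertible modules and the Picard group*, Compositio Math. 85 (1993).
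14. K. Rueß et al., *Shallower ReLU network representations via exact linear algebra*, arXiv:2607.21651.
15. F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. 82 (1956).
16. J. P. Zimmermann, *Two hidden layers suffice: the Caterpillar Net*, arXiv:2610.26795.
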